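\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\step}[2]{\bigskip\noindent\textit{Step #1. #2}}
\renewcommand{\thesection}{\Roman{section}}

\begin{document}

\title{Global regularity without self-avoidance, and the optimal stretching
rate, for Birkhoff-Rott-$\alpha$ vortex sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which immersed closed vortex sheets keep their regularity under
the Birkhoff-Rott-$\alpha$ dynamics. A sheet of class $C^{n,\beta}$, $n\geq1$,
$0\leq\beta\leq1$, with vorticity of a fixed sign, stays in this class if and
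only if its branches agree to order $\lfloor n/2\rfloor$ wherever they cross.
In particular, no condition on self-intersections is needed up to $C^{1,1}$.
The norms of the solution grow at most exponentially in time. This rests on the
fact that, for any initial vorticity measure of total variation $Q$, the 2D
Euler-$\alpha$ flow is bi-Lipschitz with constant
$\exp(Q|t|/8\pi\alpha^2)$. We show that this constant is optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Euler-$\alpha$ equations \cite{HMR98} regularize the Euler equations
without adding viscosity: the vorticity is carried by a velocity that has been
filtered at a length scale $\alpha$. Together with their viscous version
\cite{FHT01}, they serve both as subgrid models and as numerical
regularizations. Vortex sheets are a demanding test for them. The classical
Birkhoff-Rott (BR) equation for a sheet is locally solvable for analytic data
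\cite{SSBF81}, but it is ill-posed and forms singularities \cite{CO89}. The
global weak solutions of Delort \cite{D91} come with no information on the
shape of the sheet.

For the two-dimensional (2D) Euler-$\alpha$ equations, Oliver and Shkoller
\cite{OS01} proved global existence and uniqueness when the vorticity is a
finite measure, with a flow of homeomorphisms; see \cite{G17} for other
filters. The resulting equation for a sheet, the Birkhoff-Rott-$\alpha$
(BR-$\alpha$) equation, was studied numerically in \cite{HNP06}. Bardos,
Linshiz and Titi \cite{BLT08} reported that a self-avoiding (chord-arc) sheet
of class $C^{n,\beta}$, $0<\beta<1$, stays in that class for all times. Their
subsequent paper \cite{BLT10} contains the strongest result known to us. It
propagates Lipschitz and $C^{1,\beta}$ regularity, $0\leq\beta<1$, for
chord-arc curves, and $C^{n,\beta}$ regularity, $0<\beta<1$, for closed
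chord-arc curves. In this approach the distance between particles is
controlled through the log-Lipschitz continuity of the velocity, which leads to
bounds that are doubly exponential in time.

In this paper we replace self-avoidance by a condition that is necessary as
well as sufficient, and we find the exact maximal stretching rate. Our main
result, Theorem~\ref{thm:main}, concerns closed immersed sheets in
$C^{n,\beta}$, for all $n\geq1$ and all $0\leq\beta\leq1$. Branches of the sheet
may touch or overlap in any way. If they agree to order $\lfloor n/2\rfloor$
wherever they cross, the solution stays in $C^{n,\beta}$ and its norm grows at
most exponentially. If they do not, and the vorticity has a fixed sign, the
solution is outside $C^n$ at every time $t\neq0$. The exponential bound, and
the endpoint cases $\beta=1$ and $\beta=0$, $n\geq2$, go beyond \cite{BLT10}
even for self-avoiding sheets.

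The starting point is that the logarithmic singularity in the gradient of the
$\alpha$-kernel is a pure rotation, so that the strain is bounded. That bounded
strain gives a bi-Lipschitz flow is classical, but we have not found it used
for this kernel. Higher regularity comes from estimates for the velocity on
each side of an arc. These are of the type known for layer potentials
\cite{M65}, and we prove them because we need the dependence of the constants
on the curve. One of our examples of growth uses a stable vortex dipole and its
hyperbolic stagnation point. This mechanism is taken from work on the Euler
equations \cite{CJ22,JYZ25,CZ26}, as is the use of energy and impulse to prove
the stability \cite{BLL13,AC22}.

Section~\ref{sec:BR} sets up the BR-$\alpha$ equation.
Section~\ref{sec:strain} contains the strain bound and its consequences for
arbitrary vorticity measures. The main result is stated and proved in
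Section~\ref{sec:reg}, where we also show that a sheet with end points leaves
$C^{1,1}$ instantly. Section~\ref{sec:opt} shows that the stretching rate is
optimal.

\section{Birkhoff-Rott-$\alpha$ equation}\label{sec:BR}

In vorticity form the 2D Euler-$\alpha$ equations read
\begin{equation}\label{eq:EA}
\partial_tq+(u\cdot\nabla)q=0,\qquad u=K^\alpha*q,\qquad q(0)=q^{in},
\end{equation}
where
\[
K^\alpha=\nabla^\perp\Psi^\alpha,\qquad
\Psi^\alpha(y)=\frac1{2\pi}\Big[K_0\Big(\frac{|y|}{\alpha}\Big)+\log|y|\Big].
\]
Here $y^\perp=Jy=(-y_2,y_1)$, and $K_0,K_1$ are the modified Bessel functions
of the second kind \cite{W44}.

\begin{theorem}[Oliver and Shkoller \cite{OS01}]\label{thm:OS}
For every finite signed Radon measure $q^{in}$ on $\R^2$, the system
\eqref{eq:EA} has a unique global weak solution. The velocity $u$ is
continuous, its flow $\eta_t$ consists of area preserving homeomorphisms, and
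$q(t)$ is the push-forward of $q^{in}$ by $\eta_t$.
\end{theorem}

Let $I$ be the circle $\T=\R/L\mathbb Z$ (a closed sheet) or the interval
$[0,L]$ (an arc). Let $\mu\in L^1(I)$, $\mu\not\equiv0$, be the circulation per
unit parameter. The BR-$\alpha$ equation is
\begin{equation}\label{eq:BR}
\partial_tx(\sigma,t)=\int_IK^\alpha\big(x(\sigma,t)-x(s,t)\big)\mu(s)\,ds,
\qquad x(\cdot,0)=x_0 .
\end{equation}
The vorticity density with respect to arc length is $\gamma=\mu/|x_\sigma|$.
The equation of \cite{BLT08,BLT10} is the case $\mu\equiv1$, in which $\sigma$
is the circulation variable $\Gamma$. We put
\begin{equation}\label{eq:lambda}
\lambda=\frac{Q}{8\pi\alpha^2},
\end{equation}
where $Q=\|\mu\|_{L^1}$ for a sheet, and $Q$ is the total variation of $q^{in}$
for a general measure.

Rescaling space by $\alpha$ and time by $\alpha^2$, we take $\alpha=1$ in all
proofs and drop the superscript. Then
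\begin{equation}\label{eq:Omega}
K(y)=\Omega(|y|)\,y^\perp,\qquad
\Omega(r)=\frac1{2\pi}\Big(\frac1{r^2}-\frac{K_1(r)}r\Big)
=a(r^2)\log r+b(r^2),
\end{equation}
with entire functions $a,b$ and $a(0)=-1/4\pi$. Off the origin,
$\Delta^2\Psi=\Delta\Psi=K_0(|y|)/2\pi$. Since $K_0$ and its derivatives decay
exponentially, \eqref{eq:Omega} gives
\begin{equation}\label{eq:Kbounds}
|K|\leq C,\qquad |\nabla K(y)|\leq C\Big(1+\log^+\frac1{|y|}\Big),\qquad
|\nabla^jK(y)|\leq C_j|y|^{1-j}\quad(j\geq2).
\end{equation}
Thus $K$ has the concave modulus of continuity $C\varphi$, where
$\varphi(r)=r(1-\log r)$ for $r\leq1$ and $\varphi(r)=1$ for $r\geq1$.

For any bounded measurable $x_0$, let $q^{in}$ be the push-forward of
$\mu\,d\sigma$ by $x_0$. Then $x(\cdot,t)=\eta_t\circ x_0$ solves
\eqref{eq:BR}. If $x,\tilde x$ are two solutions and
$\delta=Q^{-1}\int|x-\tilde x||\mu|\,d\sigma$, Jensen's inequality gives
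\begin{equation}\label{eq:osgood}
\|u-\tilde u\|_{L^\infty}+|\dot\delta|\leq CQ\varphi(\delta).
\end{equation}
By Osgood's lemma the solution is unique. Moreover, convergence of the data in
$L^1(|\mu|d\sigma)$ implies uniform convergence of the velocities on bounded
time intervals. So the only question is the regularity of this solution.

We write $|\cdot|_\beta$ for the H\"older seminorm and $C^{n,0}=C^n$. As in
\cite{BLT08},
\[
|x|_*=\inf_{\sigma\neq s}\frac{|x(\sigma)-x(s)|}{\dist_I(\sigma,s)},
\]
and $x$ is \emph{self-avoiding} if $|x|_*>0$. An \emph{immersion} is a $C^1$
curve on which $x_\sigma$ does not vanish.

\section{Bounded strain and the bi-Lipschitz flow}\label{sec:strain}

Put $S(r)=-\frac12r\Omega'(r)$ and $\hat y=y/|y|$. By \eqref{eq:Omega},
\begin{equation}\label{eq:gradK}
\nabla K(y)\,e=\Omega(|y|)\,e^\perp-2S(|y|)\,(\hat y\cdot e)\,\hat y^\perp .
\end{equation}
The unbounded first term is orthogonal to $e$. To estimate the second we use
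$K_1(r)=\frac r4\int_0^\infty e^{-s-r^2/4s}s^{-2}ds$, which gives
\[
\Omega(r)=\frac1{8\pi}\int_0^\infty(1-e^{-s})e^{-r^2/4s}\frac{ds}{s^2},
\qquad
S(r)=\frac1{8\pi}\int_0^\infty\frac{1-e^{-r^2/4\tau}}{r^2/4\tau}\,
e^{-\tau}d\tau .
\]
Hence $\Omega$ and $S$ are positive and strictly decreasing, and
$S(0^+)=1/8\pi$. It follows that $|e\cdot\nabla K(y)e|\leq|e|^2/8\pi$. We
integrate this along segments, treat segments through the origin by continuity,
and convolve with $q(t)$. The result is
\begin{equation}\label{eq:onesided}
\big|(y-z)\cdot\big(u(y,t)-u(z,t)\big)\big|\leq\lambda|y-z|^2
\qquad(y,z\in\R^2,\ t\in\R).
\end{equation}

\begin{theorem}\label{thm:flow}
Let $q^{in}$ be any finite signed Radon measure.
\begin{enumerate}
\item[(a)] For all $y,z\in\R^2$ and $t\in\R$,
\begin{equation}\label{eq:bilip}
e^{-\lambda|t|}|y-z|\leq|\eta_t(y)-\eta_t(z)|\leq e^{\lambda|t|}|y-z| .
\end{equation}
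\item[(b)] If $0<\beta<1$ and $|q^{in}|(B)\leq Nr^\beta$ for every disc $B$ of
radius $r$, then $\eta_t$ is a $C^{1,\beta}$ diffeomorphism and
\[
\|\nabla u(t)\|_{C^{0,\beta}}+\|\nabla\eta_t\|_{C^{0,\beta}}
\leq C(\alpha,\beta,N,Q)\,e^{4\lambda|t|}.
\]
\end{enumerate}
\end{theorem}

By (a), for every integrable $\mu$ and with no geometric assumption, a solution
of \eqref{eq:BR} satisfies
\begin{equation}\label{eq:sheetlip}
|x(t)|_\beta\leq e^{\lambda|t|}|x_0|_\beta\quad(0<\beta\leq1),\qquad
|x(t)|_*\geq e^{-\lambda|t|}|x_0|_* .
\end{equation}
Part (b) applies to every immersed $x_0$, closed or not. It holds with
$\beta=1-1/p$ if $\mu\in L^p$, $1<p<\infty$, and with every $\beta<1$ if $\mu$
is bounded. Indeed, $I$ is a finite union of intervals on which $x_0$ is
bi-Lipschitz.

\begin{proof}
Part (a) follows from \eqref{eq:onesided} and Gr\"onwall's inequality.

For (b), we first show that a measure $q$ with $|q|(B)\leq Nr^\beta$ satisfies
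\begin{equation}\label{eq:frost}
\|\nabla K*q\|_{C^{0,\beta}}\leq C_\beta\big(N+|q|(\R^2)\big).
\end{equation}
The supremum is bounded by \eqref{eq:Kbounds}. Integrating $\nabla^2K$ along a
radial segment and a circular arc gives
\begin{equation}\label{eq:logratio}
|\nabla K(y)-\nabla K(z)|\leq C\big(1+\big|\log(|y|/|z|)\big|\big).
\end{equation}
Let $h=|y-z|$. Then $|\nabla K(y-w)-\nabla K(z-w)|$ is at most
\[
C\Big(1+\log\frac{3h}{|y-w|}+\log\frac{3h}{|z-w|}\Big)\ \text{ if }|y-w|<2h,
\qquad \frac{Ch}{|y-w|}\ \text{ otherwise.}
\]
Summing over dyadic annuli, both regions contribute at most $CNh^\beta$ to the
integral against $|q|$. This proves \eqref{eq:frost}.

By (a), $q(t)$ satisfies the hypothesis with $Ne^{\beta\lambda|t|}$ in place of
$N$. So $\nabla u$ is bounded as stated, and it is continuous in time by
interpolation. Therefore $\eta_t$ is a $C^1$ diffeomorphism, and
$\partial_t\nabla\eta_t=(\nabla u\circ\eta_t)\nabla\eta_t$.

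Now let $w$ solve $\partial_tw=Aw+R$, where $|e\cdot Ae|\leq\lambda|e|^2$ and
all quantities depend on a parameter. Taking scalar products with $w$, and with
differences of $w$, we find for $t\geq0$
\begin{equation}\label{eq:ode}
\begin{split}
\|w(t)\|_{L^\infty}&\leq e^{\lambda t}\Big(\|w(0)\|_{L^\infty}
+\int_0^t\|R\|_{L^\infty}\Big),\\
|w(t)|_\beta&\leq e^{\lambda t}\Big(|w(0)|_\beta
+\int_0^t\big(|A|_\beta\|w\|_{L^\infty}+|R|_\beta\big)\Big),
\end{split}
\end{equation}
and likewise for $t\leq0$. We apply this to the columns of $\nabla\eta_t$, with
$R=0$ and $|A|_\beta\leq Ce^{2\beta\lambda|t|}$. This gives (b).
\end{proof}

\section{Global regularity for the BR-$\alpha$ equation}\label{sec:reg}

Let $x:\T\to\R^2$ be an immersion. The \emph{branch} through $\sigma_1$ is the
image of a small interval around $\sigma_1$. For $y$ near $x(\sigma_1)$, let
$d_{\sigma_1}(y)$ be the signed distance to this branch, positive on its left.
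A pair $\sigma_0\neq\sigma_1$ with $x(\sigma_0)=x(\sigma_1)$ is a
\emph{crossing} if $d_{\sigma_1}(x(\sigma))$ takes both positive and negative
values in every neighborhood of $\sigma_0$. For an integer $k\geq1$ consider
the condition
\begin{equation}\tag{$\mathrm T_k$}
d_{\sigma_1}(x(\sigma))=O(|\sigma-\sigma_0|^k)\ \text{ as }\sigma\to\sigma_0,
\quad\text{at every crossing }(\sigma_0,\sigma_1).
\end{equation}
Condition $(\mathrm T_1)$ always holds. For sufficiently smooth curves,
$(\mathrm T_2)$ says that crossing branches are tangent, and $(\mathrm T_3)$
says that they also have the same curvature. A curve without crossings
satisfies every $(\mathrm T_k)$, even if it touches itself.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\geq1$, $0\leq\beta\leq1$ and $\mu\in C^n(\T)$. Let
$x_0\in C^{n,\beta}(\T)$ be an immersion, and put $k_n=\lfloor n/2\rfloor+1$.
\begin{enumerate}
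\item[(a)] If $x_0$ satisfies $(\mathrm T_{k_n})$, then for every $t\in\R$ the
solution of \eqref{eq:BR} is a $C^{n,\beta}$ immersion satisfying
$(\mathrm T_{k_n})$, and
\[
\|x(t)\|_{C^{n,\beta}}\leq Ce^{c\lambda|t|}.
\]
Here $c$ depends only on $n,\beta$, and $C$ is independent of $t$. The map
$t\mapsto x(t)\in C^{n,\beta}$ is $C^1$ if $\beta<1$, and locally Lipschitz if
$\beta=1$.
\item[(b)] Suppose that $\mu$ vanishes nowhere and that $x_0$ does not satisfy
$(\mathrm T_{k_n})$. Let $k$ be the largest integer for which $(\mathrm T_k)$
holds. Then $k$ is odd, $2k\leq n$, and
\[
x(t)\in C^{2k-1,1}\setminus C^{2k}\quad\text{for every }t\neq0 .
\]
\end{enumerate}
In particular, for $\mu\equiv1$, a $C^\infty$ immersion stays $C^\infty$ if and
only if all its crossings have contact of infinite order.
\end{theorem}

For example, a smooth figure eight with a transversal crossing stays in
$C^{1,1}$ forever, and is not $C^2$ at any $t\neq0$. Part (a) allows the
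vorticity to change sign.

The proof takes four steps. We first estimate the velocity on each side of a
short arc. Next we differentiate the velocity along a closed sheet, and find
that the only possible discontinuities lie at crossings. An induction on the
number of derivatives then gives (a). Finally we show that the discontinuities
cannot cancel, which gives (b).

In Steps 1 and 2 time is frozen, $0<\theta<1$, and $\Lambda\geq2$ is a bound
for the curve. We write $X\lesssim Y$ for $X\leq C\Lambda^cY$, where $c$ depends
only on the regularity indices, and $C$ may also depend on $\mu$ and $L$.

\step{1}{The velocity on the two sides of an arc.}
Let $l\geq1$ and $e\in\R^2\setminus\{0\}$. Let $\zeta:\R\to\R^2$, and let $f$
be supported in an interval of length at most $1$. Assume that
\[
|\zeta'-e|\leq|e|/10,\qquad
\|\zeta'\|_{C^{l-1,\theta}}+\|f\|_{C^{l-1,\theta}}+|e|^{-1}\leq\Lambda .
\]
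In coordinates with $e$ horizontal, $\Sigma=\zeta(\R)$ is a graph of slope at
most $1/9$. Let $D^+$ and $D^-$ be the regions on its left and right, and let
$\tau=\zeta'/|\zeta'|$.

\begin{proposition}\label{prop:arc}
The field $v(y)=\int K(y-\zeta(s))f(s)\,ds$ satisfies
$\|v\|_{C^{1,1}}\lesssim1$. There are fields $U^\pm$ on $\R^2$, equal to $v$ on
$\overline{D^\pm}$, with $\|U^\pm\|_{C^{l+1,\theta}}\lesssim1$. Their
difference $V=U^+-U^-$ satisfies, on $\Sigma$,
\begin{equation}\label{eq:V}
V=0,\qquad\nabla V=0,\qquad
\nabla^2V(\xi,\xi)=\frac f{|\zeta'|}\,(\xi\cdot\tau^\perp)^2\,\tau .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:frost}, $v\in C^1$ and $\|v\|_{C^1}\lesssim1$. Identify $\R^2$
with $\mathbb C$, and let $\partial,\bar\partial$ be the Wirtinger derivatives.
For $y\notin\Sigma$ put $d=\dist(y,\Sigma)$ and
\[
T_{a,b}[g](y)=\int(\partial^a\bar\partial^b\Psi)(y-\zeta(s))\,g(s)\,ds,
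\]
where $g$ is complex valued and supported in the same interval as $f$. We claim
that for $p=a+b$, $3\leq p\leq l+3$,
\begin{equation}\label{eq:T}
|T_{a,b}[g](y)|\lesssim\|g\|_{C^{\max(p-4,0),\theta}}\,(1+d^{\theta-1}).
\end{equation}

Shift $s$ so that $\zeta(0)$ is a point of $\Sigma$ nearest to $y$, and put
$\zeta_0(s)=\zeta(0)+s\zeta'(0)$. Since $y-\zeta(0)\perp\zeta'(0)$, we have
\[
d+|s|\lesssim|y-\zeta_0(s)|,\qquad
|\zeta(s)-\zeta_0(s)|\leq\tfrac14|y-\zeta_0(s)|,\qquad
|\zeta(s)-\zeta_0(s)|\lesssim|s|^{1+\theta}.
\]
For $p=3$ the kernel is $\lesssim(d+|s|)^{-1}$, and \eqref{eq:T} follows. For
$p=4$, \eqref{eq:Kbounds} gives
\[
\big|\nabla^4\Psi(y-\zeta(s))g(s)-\nabla^4\Psi(y-\zeta_0(s))g(0)\big|
\lesssim\|g\|_{C^{0,\theta}}(d+|s|)^{\theta-2},
\]
and the integral of $(d+|s|)^{\theta-2}$ over $\R$ is $Cd^{\theta-1}$. It
remains to bound $\int_\R\nabla^4\Psi(y-\zeta_0(s))\,ds$. Components containing
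a derivative along the line integrate to zero. Up to such components, the
purely normal one equals $\Delta^2\Psi=K_0/2\pi$, whose integral is at most
$C/|\zeta'(0)|$. This proves \eqref{eq:T} for $p=4$.

For $p\geq5$ we use induction. Integration by parts in $s$ gives
\[
T_{a+1,b}[\zeta'g]+T_{a,b+1}[\bar\zeta'g]=T_{a,b}[g'] .
\]
So a $\partial$ can be exchanged for a $\bar\partial$, or conversely, at the
cost of a term of order $p-1$ whose density has been differentiated once. After
at most two exchanges both indices are at least $2$. Then
$\Delta^2\Psi=\Delta\Psi$ gives $T_{a,b}=\frac14T_{a-1,b-1}$, which has order
$p-2$. This proves \eqref{eq:T}.

Consequently $|\nabla^jv|\lesssim1+d^{\theta-1}$ off $\Sigma$ for
$0\leq j\leq l+2$. Join two points of $D^+$ at distance $h$ by moving up by
$h$, across, and down by $h$. The integral of $d^{\theta-1}$ over this path is
at most $Ch^\theta$. Hence the derivatives of $v$ of order at most $l+1$ are
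bounded and $\theta$-H\"older in $D^+$, with norms $\lesssim1$. The path has
length $3h$, so Taylor's formula along it shows that these derivatives form a
Whitney jet of class $C^{l+1,\theta}$ on $\overline{D^+}$. Such a jet extends
to $\R^2$, with a norm bound independent of the closed set
\cite[Ch.~VI, Theorem~4]{S70}. This gives $U^+$, and $U^-$ is obtained in the
same way. The continuous field $\nabla v$ is Lipschitz on both
$\overline{D^\pm}$, hence on $\R^2$.

Since $v\in C^1$, both $V$ and $\nabla V$ vanish on $\Sigma$. Therefore
$\nabla^2V(\xi,\xi)=(\xi\cdot\tau^\perp)^2\Delta V$ there. The function
$\omega=\curl v$ solves
$\omega-\Delta\omega=(f/|\zeta'|)\,\mathcal H^1|_\Sigma$. It is continuous, and
$C^1$ up to $\Sigma$ on each side. By Green's formula, $\nabla\omega$ jumps by
$-(f/|\zeta'|)\tau^\perp$ from $D^-$ to $D^+$. Since
$\Delta v=\nabla^\perp\omega$, we obtain $\Delta V=(f/|\zeta'|)\tau$ on
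$\Sigma$.
\end{proof}

\step{2}{The velocity along a closed sheet.}
Let $\mu\in C^l(\T)$, let $x$ be a closed curve with
$\|x_\sigma\|_{C^{l-1,\theta}}+\sup|x_\sigma|^{-1}\leq\Lambda$, and let $u$ be
the velocity it induces. Choose $\ell\leq\min(1,L)/10$, with
$\ell^{-1}\lesssim1$, such that
$|x_\sigma(\sigma)-x_\sigma(s)|\leq|x_\sigma(s)|/10$ whenever
$|\sigma-s|\leq3\ell$. Take a partition of unity $\{\chi_j\}$ at scale $\ell$,
with $O(1/\ell)$ elements and $\supp\chi_j\subset[s_j-\ell,s_j+\ell]$.

Put $I_j=(s_j-2\ell,s_j+2\ell)$ and $e=x_\sigma(s_j)$. Extend $x|_{I_j}$ to a
curve $\zeta_j:\R\to\R^2$ by setting $\zeta_j'=\phi x_\sigma+(1-\phi)e$. Here
$0\leq\phi\leq1$ is a cut-off equal to $1$ on $I_j$ and supported within
$3\ell$ of $s_j$. Then $u=\sum_jv_j$, where $v_j$ is the field of
Proposition~\ref{prop:arc} for $\zeta_j$ and $f=\chi_j\mu$. In particular,
whatever the self-intersections of $x$,
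\begin{equation}\label{eq:C11}
\|u\|_{C^{1,1}}\lesssim1 .
\end{equation}

\begin{proposition}\label{prop:along}
Let $m\geq2$, $\mu\in C^m(\T)$ and
$\|x_\sigma\|_{C^{m-2,1}}+\sup|x_\sigma|^{-1}\leq\Lambda$. Suppose that $x$
satisfies $(\mathrm T_k)$, where $k\leq m\leq2k$. Then
$u\circ x\in C^{m-1,1}$, and
\begin{equation}\label{eq:R}
(u\circ x)^{(m)}=\nabla u(x)\,x^{(m)}+R\quad\text{a.e.},\qquad
\|R\|_{L^\infty}\lesssim1 .
\end{equation}
\begin{enumerate}
\item[(i)] If $m<2k$, then $\|R\|_{C^{0,\theta}}\lesssim1$. If in addition
$\|x_\sigma\|_{C^{m-1,\theta}}\leq\Lambda$, then $\|R\|_{C^{0,1}}\lesssim1$.
\item[(ii)] If $m=2k$ and $k$ is odd, then $R$ has one-sided limits at every
$\sigma_0$, and
\begin{equation}\label{eq:jump}
R(\sigma_0^+)-R(\sigma_0^-)
=\frac{m!}2\sum_i\gamma(\sigma_i)\,|b_i|\,b_i\,\tau_i .
\end{equation}
The sum is over the finitely many crossings $(\sigma_0,\sigma_i)$ for which
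$d_{\sigma_i}(x(\sigma))=b_i(\sigma-\sigma_0)^k+o(|\sigma-\sigma_0|^k)$ with
$b_i\neq0$, and $\tau_i$ is the unit tangent at $\sigma_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use the decomposition above with $l=m-1$, or with $l=m$ under the additional
hypothesis in (i). It suffices to treat one term $v=v_j$ and then sum over $j$.

Let $\Pi$ be the open strip, perpendicular to $e$, in which the graph $\Sigma$
coincides with the true arc $x(I_j)$. Let $\psi$ be a cut-off, with derivatives
$\lesssim1$, which is supported in a closed substrip of $\Pi$ and equals $1$
within distance $\ell/3\Lambda$ of $x(\supp f)$. Replace $U^\pm$ by
$\psi U^\pm+(1-\psi)v$. The conclusions of Proposition~\ref{prop:arc} still
hold, and now $V$ is supported in that substrip.

For $U\in C^m$ the chain rule gives
$(U\circ x)^{(m)}=\nabla U(x)x^{(m)}+r[U]$ a.e. Here $r[U]$ is a sum of terms
$\nabla^iU(x)(x^{(m_1)},\dots,x^{(m_i)})$, with $2\leq i\leq m$ and
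$1\leq m_1,\dots,m_i\leq m-1$. So $r[U^-]$ and $\rho:=r[V]$ have
$C^{0,\theta}$ norms $\lesssim1$. When $l=m$, their Lipschitz norms are
$\lesssim1$.

Write $\Sigma$ as $y_2=G(y_1)$, and put
\[
g(\sigma)=x_2(\sigma)-G(x_1(\sigma)),\qquad
Z=\{x\notin\Pi\}\cup\{g=g'=\dots=g^{(k-1)}=0\}.
\]
The function $g$ is of class $C^{m-1,1}\subset C^{k-1,1}$, and it is comparable
to the signed distance from $x(\sigma)$ to $\Sigma$. The set $Z$ is closed and
contains $I_j$.

We claim that $g$ does not change sign on a component of $\T\setminus Z$. A
zero of $g$ in such a component is a double point of $x$. It is not a crossing
with $x(I_j)$, because $(\mathrm T_k)$ would put it in $Z$. So near each point
of the component either $g\geq0$ or $g\leq0$. Both cannot hold, since $g$
vanishes on no subinterval. The claim follows by connectedness.

Let $E$ be the union of the components on which $g\geq0$, and let
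$h=V\circ x$. Since $V(x)$ and $\nabla V(x)$ vanish on $Z$,
\begin{equation}\label{eq:split}
v\circ x=U^-\circ x+1_Eh,\qquad
\nabla v(x)=\nabla U^-(x)+1_E\nabla V(x).
\end{equation}

Let $\sigma_0\in Z$. Since $|V(x)|\leq Cg^2$, and $h$ vanishes near $\sigma_0$
if $x(\sigma_0)\notin\Pi$, we have $h=O(|\sigma-\sigma_0|^{2k})$. Let $P$ be
the Taylor polynomial of $x$ at $\sigma_0$ of degree $m-1$. The function
$V\circ P$ is of class $C^m$, and its derivatives at $\sigma_0$ are
$h(\sigma_0),\dots,h^{(m-1)}(\sigma_0),\rho(\sigma_0)$. Also
$h-V\circ P=o(|\sigma-\sigma_0|^m)$, because $\nabla V(x(\sigma_0))=0$. As
$2k\geq m$, it follows that
\begin{equation}\label{eq:rho}
h(\sigma_0)=\dots=h^{(m-1)}(\sigma_0)=0,\qquad
\rho(\sigma_0)=m!\lim_{\sigma\to\sigma_0}\frac{h(\sigma)}{(\sigma-\sigma_0)^m}.
\end{equation}
Thus $h$ can be cut off at the ends of each component of $E$ without producing
boundary terms. Summing over the components, we get $1_Eh\in C^{m-1,1}$ and
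$(1_Eh)^{(m)}=1_Eh^{(m)}$ a.e. By \eqref{eq:split},
\[
(v\circ x)^{(m)}=\nabla v(x)\,x^{(m)}+r[U^-]+1_E\rho\quad\text{a.e.},
\]
which proves \eqref{eq:R}.

If $m<2k$, then $\rho=0$ on $Z$ by \eqref{eq:rho}. Between a point of $E$ and a
point outside $E$ there is a point of $Z$. Hence the H\"older and Lipschitz
seminorms of $1_E\rho$ are at most those of $\rho$. This proves (i).

Let $m=2k$ with $k$ odd. The function $1_E\rho$ is continuous at $\sigma_0$
unless $\sigma_0\in Z$ and $x(\sigma_0)=x(\sigma_i)$ for some
$\sigma_i\in I_j$. In that case
$d_{\sigma_i}(x(\sigma))=b(\sigma-\sigma_0)^k+o(|\sigma-\sigma_0|^k)$ for some
$b$. Taylor's formula at the nearest point of $\Sigma$, together with
\eqref{eq:V} and \eqref{eq:rho}, gives
\[
\rho(\sigma_0)=\frac{m!}2\,\chi_j(\sigma_i)\gamma(\sigma_i)\,b^2\,\tau_i .
\]
If $b=0$, then $1_E\rho$ is again continuous at $\sigma_0$. If $b\neq0$, then
$E$ coincides near $\sigma_0$ with $\{b(\sigma-\sigma_0)>0\}$, so the jump is
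$\rho(\sigma_0)\,b/|b|$. Summing over $j$ gives \eqref{eq:jump}.
\end{proof}

\step{3}{Proof of Theorem~\ref{thm:main}(a).}
Call a quantity \emph{controlled} if it is at most $Ce^{c\lambda|t|}$, with $c$
depending only on $n,\beta$. Products and time integrals of controlled
quantities are controlled. Fix $\theta<1$, with $\theta>\beta$ if $\beta<1$,
and put
\[
A(\sigma,t)=\nabla u(x(\sigma,t),t),\qquad
M(\sigma,t)=\nabla\eta_t(x_0(\sigma)).
\]
By Theorem~\ref{thm:flow}, $\eta_t$ is a bi-Lipschitz, orientation preserving
$C^{1,\theta}$ diffeomorphism. So $x(t)$ is an immersion, and
$\sup|x_\sigma|^{-1}$ and $\|A\|_{C^{0,\theta}}$ are controlled. The flow
preserves the sign of $d_{\sigma_1}(x(\sigma))$ and changes its size by a
bounded factor. It therefore preserves crossings and each condition
$(\mathrm T_k)$.

We have $\partial_tx_\sigma=Ax_\sigma$, so \eqref{eq:ode} settles the case
$n=1$, $\beta<1$. In all other cases $x_0\in C^{1,1}$, and \eqref{eq:ode} first
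controls $\|x\|_{C^{1,\theta}}$. Then \eqref{eq:C11} controls
$\|A\|_{C^{0,1}}$, and a second use of \eqref{eq:ode} controls
$\|x\|_{C^{1,1}}$.

Now let $2\leq m\leq n$, and suppose that $\|x\|_{C^{m-1,1}}$ is controlled. We
apply Proposition~\ref{prop:along} at each time, with
$k=\lfloor m/2\rfloor+1\leq k_n$ and a controlled $\Lambda$. The functions $x$
and $u\circ x$ are continuous in time with values in $C^0$, and locally bounded
in $C^{m-1,1}$. So their $m$-th derivatives, and hence $R$, are weak-$*$
continuous in time with values in $L^\infty$. Differentiate
$x(t)=x_0+\int_0^tu\circ x$ in the sense of distributions, and solve the
resulting linear equation $\partial_tw=Aw+R$ for $w=x^{(m)}$. For each $t$ and
a.e.\ $\sigma$ this gives
\begin{equation}\label{eq:duhamel}
x^{(m)}(\sigma,t)=M(\sigma,t)\Big(x_0^{(m)}(\sigma)
+\int_0^tM(\sigma,s)^{-1}R(\sigma,s)\,ds\Big).
\end{equation}
Since $m<2k$, the norm $\|R\|_{C^{0,\theta}}$ is controlled, and so $R$ is
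jointly continuous. Hence $x(t)\in C^m$.

If $m=n$ and $\beta<1$, then \eqref{eq:ode} controls $\|x\|_{C^{n,\beta}}$.
Otherwise $x_0\in C^{m,1}$, and \eqref{eq:ode} controls $\|x\|_{C^{m,\theta}}$.
The second half of Proposition~\ref{prop:along}(i) then controls
$\|R\|_{C^{0,1}}$, and \eqref{eq:ode} controls $\|x\|_{C^{m,1}}$. This closes
the induction.

Finally, $\partial_tx^{(n)}=Ax^{(n)}+R$, with $R=0$ for $n=1$, is locally
bounded in $C^{0,\beta}$. If $\beta<1$, interpolation with $C^{0,\theta}$ shows
that $A$ and $R$ are continuous in time with values in $C^{0,\beta}$. This
gives the stated regularity in time. \qed

\step{4}{Proof of Theorem~\ref{thm:main}(b).}
By the definition of $k$ we have $k\leq\lfloor n/2\rfloor$, and there is a
crossing at which the distance vanishes to order exactly $k$. The distance
changes sign there, so $k$ is odd. Part (a), with $(2k-1,1)$ in place of
$(n,\beta)$, gives $x(t)\in C^{2k-1,1}$. Thus
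Proposition~\ref{prop:along}(ii) and \eqref{eq:duhamel} apply with $m=2k$.

We first choose $\sigma_0$ so that, at $t=0$, the sum in \eqref{eq:jump} is
nonempty and there is a vector $\xi$ with
\begin{equation}\label{eq:halfplane}
\xi\cdot b_i\tau_i>0\quad\text{for all }i .
\end{equation}
If $k=1$, take any transversal crossing. Then
$b_i=x_\sigma(\sigma_0)\cdot\tau_i^\perp$, and $\xi=-x_\sigma(\sigma_0)^\perp$
gives $\xi\cdot b_i\tau_i=b_i^2$.

If $k\geq3$, take a crossing of order exactly $k$. Put it at the origin, with
the common tangent horizontal, and let $y_2=G(y_1)$ be one of its two branches.
Consider all the branches through the origin of the form
\[
y_2=G(y_1)+a_iy_1^k+o(|y_1|^k).
\]
The numbers $a_i$ are not all equal. Let $\sigma_0$ belong to a branch with the
largest of them, $a_0$. The terms of \eqref{eq:jump} then come from the
branches with $a_i<a_0$. The product $b_i\tau_i$ does not depend on the
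orientation of the $i$-th branch, and it equals
$(a_0-a_i)\,(\partial_\sigma x_1(\sigma_0))^k\,(1,0)$. So \eqref{eq:halfplane}
holds.

As in Step 3, the flow preserves the set of indices $i$ and the sign of each
$b_i$. Moreover, $M(\sigma_0,s)^{-1}\tau_i(s)$ is a positive multiple of
$\tau_i(0)$, since $x_0(\sigma_i)=x_0(\sigma_0)$. As $\mu$ has a fixed sign,
\eqref{eq:jump} and \eqref{eq:halfplane} show that
\[
\kappa(s)=\xi\cdot M(\sigma_0,s)^{-1}\big(R(\sigma_0^+,s)-R(\sigma_0^-,s)\big)
\]
is nonzero and has the same sign for all $s$.

Suppose that $x(t)\in C^{2k}$ for some $t\neq0$. Then
$\xi\cdot(M^{-1}x^{(m)}(t)-x_0^{(m)})$ is continuous. Subtract its average over
$(\sigma_0-\varepsilon,\sigma_0)$ from its average over
$(\sigma_0,\sigma_0+\varepsilon)$, and let $\varepsilon\to0$. By
\eqref{eq:duhamel} and dominated convergence, $\int_0^t\kappa(s)\,ds=0$. This
is a contradiction. \qed

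\bigskip
It remains to consider arcs. For $n\geq2$, \cite{BLT10} assumes that the curve
is closed, while the statement in \cite{BLT08} is written on an interval. The
next proposition shows that closedness cannot be omitted.

\begin{proposition}\label{prop:ends}
Let $I=[0,L]$ and $\mu\equiv1$. If $x_0\in C^{1,\beta}$, $0\leq\beta<1$, is an
immersion, then $x\in C^1(\R;C^{1,\beta})$ and
$\|x(t)\|_{C^{1,\beta}}\leq Ce^{c\lambda|t|}$. If $x_0\in C^{1,1}$ is
self-avoiding, then $x(t)\notin C^{1,1}$ for every $t\neq0$.
\end{proposition}

\begin{proof}
The first statement is the case $n=1$, $\beta<1$ of Step 3, which did not use
closedness. For the second, note that $\|x\|_{C^{1,1/2}}$ and $1/|x|_*$ are
bounded on bounded time intervals. All the estimates below are uniform on such
intervals. Put $e=x_\sigma(0,t)$, and write
\[
A(\sigma)-A(0)=\int_0^L\big[\nabla K(x(\sigma)-x(s))
-\nabla K(x(0)-x(s))\big]ds .
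\]
Fix a large constant $B$. By \eqref{eq:logratio}, the range $s<B\sigma$
contributes $O(\sigma)$. For $s>B\sigma$, Taylor's formula and
\eqref{eq:Kbounds} show that the integrand is
\[
\sigma\nabla^2K(-se)(e,\cdot)+O(\sigma s^{-1/2}+\sigma^2s^{-2}).
\]
By \eqref{eq:Omega}, $\nabla^2K(-se)(e,e)=e^\perp/(4\pi s)+O(1)$. Therefore, as
$\sigma\to0$,
\[
A(\sigma)-A(0)=O\Big(\sigma\log\frac1\sigma\Big),\qquad
(A(\sigma)-A(0))e=\frac\sigma{4\pi}\log\frac1\sigma\;e^\perp+O(\sigma).
\]
Since $A(0)$ has zero trace and $x_\sigma(\sigma)=e+O(\sigma^{1/2})$,
\[
\frac d{dt}\det\big(e,x_\sigma(\sigma)\big)
=\det\big(e,(A(\sigma)-A(0))x_\sigma(\sigma)\big)
=\frac{|e|^2}{4\pi}\,\sigma\log\frac1\sigma+O(\sigma).
\]
The determinant is $O(\sigma)$ at $t=0$. So at any $t\neq0$ it has exact order
$\sigma\log(1/\sigma)$, and $x_\sigma$ is not Lipschitz.
\end{proof}

\section{Optimality of the stretching rate}\label{sec:opt}

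We now show that $\lambda$ cannot be replaced by a smaller number in
\eqref{eq:bilip}, nor in \eqref{eq:sheetlip} with $\beta=1$. We also show that
a single smooth sheet can stretch exponentially for all times.

\begin{theorem}\label{thm:opt}
Fix $\alpha,Q>0$ and $0<\varepsilon<1/2$, and let $\lambda$ be given by
\eqref{eq:lambda}.
\begin{enumerate}
\item[(a)] There are two positive point vortices of total circulation $Q$, a
point $y_*$, a unit vector $e$ and $\kappa>(1-\varepsilon)\lambda$ such that
$|\nabla\eta_t(y_*)e|=\exp(\kappa t)$ for all $t$.
\item[(b)] For every $T>0$,
\[
\sup\frac{\|x_\sigma(T)\|_{C^0}}{\|x_\sigma(0)\|_{C^0}}=e^{\lambda T},
\]
where the supremum is over the closed self-avoiding $C^\infty$ sheets with
$\mu\equiv1$ and total circulation $Q$.
\item[(c)] There are an ellipse $x_0$ and an odd trigonometric polynomial
$\mu$, with $\|\mu\|_{L^1}=Q$, such that
\[
|x_\sigma(0,t)|\geq|x_\sigma(0,0)|
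\exp\Big(\Big(\frac{\sqrt3}2-\varepsilon\Big)\lambda t\Big)
\quad\text{for all }t\geq0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By scaling we take $\alpha=Q=1$, so that $\lambda=S(0^+)$.

(a) Choose $D>0$ with $S(2D)>(1-\varepsilon)\lambda$. Place circulations $m_1$
and $m_2=1-m_1$ at $(-D,0)$ and $(0,0)$. The pair rotates about $(-m_1D,0)$
with angular velocity $\Omega(D)$. For $0<r<D$, put
\[
P_1=\Omega(D)-\Omega(D+r)>0,\qquad P_2=\Omega(r)-\Omega(D)>0 .
\]
The point $y_*=(r,0)$ is at rest in the rotating frame exactly when
$m_1(D+r)P_1=m_2rP_2$. We therefore take
\[
m_1=\frac{rP_2}W,\qquad m_2=\frac{(D+r)P_1}W,\qquad W=rP_2+(D+r)P_1 .
\]
By \eqref{eq:gradK}, the linearization at $y_*$ in the rotating frame is
\[
\begin{pmatrix}0&-\omega\\ \omega-2\kappa&0\end{pmatrix},\qquad
\omega=m_2P_2-m_1P_1=\frac{DP_1P_2}W,\qquad
\kappa=m_1S(D+r)+m_2S(r)\geq S(2D).
\]
As $r\to D$, we have $\omega\to0$. As $r\to0$, we have $P_2\to\infty$ and
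$P_1/r\to2S(D)/D$, so that $m_1\to1$, $\omega\to2S(D)$ and $\kappa\to S(D)$.
Hence $\omega=\kappa$ for some $r$. For this $r$, the vector
$e=(1,-1)/\sqrt2$ is an eigenvector with eigenvalue $\kappa$.

(b) The upper bound is \eqref{eq:sheetlip}. For the lower bound, take the flow
$\eta$ of part (a). Choose $z_*=y_*+\delta e$ so close to $y_*$ that
\[
|\eta_T(z_*)-\eta_T(y_*)|>\delta\exp((1-\varepsilon)\lambda T).
\]
Take a smooth simple closed curve that contains the segment $[y_*,z_*]$ and
passes through both vortices. Put on it smooth positive densities $\gamma_j$ of
mass $1$, equal to their minimum along the segment, which concentrate masses
$m_1,m_2$ at the vortices as $j\to\infty$.

Parametrized by circulation from suitable base points, these sheets $x_0^j$
converge in $L^1$ to a two-valued function that represents the vortex pair. By
\eqref{eq:osgood} and \eqref{eq:onesided}, their flows $\eta^j_T$ converge
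uniformly to $\eta_T$. The segment occupies a parameter interval of length
$\delta/\|\partial_\sigma x_0^j\|_{C^0}$. Hence, for large $j$,
\[
\frac{\|\partial_\sigma x^j(T)\|_{C^0}}{\|\partial_\sigma x^j_0\|_{C^0}}
\geq\frac{|\eta^j_T(z_*)-\eta^j_T(y_*)|}\delta
>\exp((1-\varepsilon)\lambda T).
\]
Since $\varepsilon$ is arbitrary, (b) follows.

(c) Choose $h>0$ with $S(2h)>(1-\varepsilon)\lambda$. On $\R/2\pi\mathbb Z$
take
\[
x_0(\sigma)=h(\sqrt3\cos\sigma,\sin\sigma),\qquad
\mu(\sigma)=c_j\sin^{2j+1}\sigma,
\]
where $c_j>0$ makes $\|\mu\|_{L^1}=1$. Below, $o(1)$ denotes a quantity that
tends to zero as $j\to\infty$, uniformly in $t\geq0$.

Write $\bar y=(y_1,-y_2)$. By uniqueness, $x(-\sigma,t)=\overline{x(\sigma,t)}$.
So the horizontal axis and the upper half plane are invariant, and
\[
u(y,t)=\frac12\int\big[K(y-z)-K(y-\bar z)\big]d\nu_t(z).
\]
Here $\nu_t$ is a probability measure on the upper half plane, transported by
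the flow. The impulse $\int y_2\,d\nu_t$ is conserved, because its derivative
is the double integral of a function antisymmetric in $(y,z)$. The energy
\[
\mathcal E=\iint\big[\Psi(y-\bar z)-\Psi(y-z)\big]d\nu_t(y)\,d\nu_t(z)
\]
is conserved, because $\Psi\in C^1$ and $u$ is orthogonal to the gradient of
its stream function.

We first show that $\nu_t$ stays concentrated. Define $F$ by
$F(|y|^2)=\Psi(y)-\Psi(0)$. Then $F(0)=0$ and $F'(s)=\Omega(\sqrt s)/2$, so $F$
is strictly concave. Put
\[
B(s)=F(4h^2)+F'(4h^2)(s-4h^2)-F(s),\qquad H(s,s')=F(s)+F(s')-F(s+s').
\]
The function $B$ is convex and nonnegative, and it vanishes only at $4h^2$. The
function $H$ is nonnegative, nondecreasing in each variable, and positive for
$s,s'>0$. Since $|y-\bar z|^2=|y-z|^2+4y_2z_2$,
\begin{align*}
\mathcal D&:=\iint\big[B(4y_2z_2)+H(|y-z|^2,4y_2z_2)\big]d\nu_t\,d\nu_t\\
&=F(4h^2)+4F'(4h^2)\Big[\Big(\int y_2\,d\nu_t\Big)^2-h^2\Big]-\mathcal E .
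\end{align*}
So $\mathcal D$ is conserved. It is $o(1)$, because $\nu_0$ concentrates at
$(0,h)$.

For each small $\delta>0$, the integrand of $\mathcal D$ is bounded below by a
positive constant outside the set
$\{|y-z|\leq\delta,\ |y_2z_2-h^2|\leq\delta\}$. Hence this set has
$\nu_t\otimes\nu_t$ measure $1-o(1)$. By Fubini's theorem, and letting $\delta$
tend to zero slowly, there are numbers $p(t)$ such that all but $o(1)$ of the
mass of $\nu_t$ lies within $o(1)$ of $(p(t),h)$. We shall not need any
regularity of $p$.

Next we locate the point $x(0,t)=(X(t),0)$. Put $\xi=X-p$ and
$\Phi(t)=\int\arctan(X-y_1)\,d\nu_t(y)$. Since $K$ is bounded and uniformly
continuous,
\begin{align*}
\Phi&=\arctan\xi+o(1),\\
\dot\Phi&=\int\frac{u_1(X,0)-u_1(y)}{1+(X-y_1)^2}\,d\nu_t(y)
=\frac{h\big[\Omega(\sqrt{\xi^2+h^2})-\Omega(2h)\big]}{1+\xi^2}+o(1).
\end{align*}
The bracket is positive for $0<\xi<\sqrt3h$ and negative for $\xi>\sqrt3h$.
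Also $\Phi(0)=\arctan(\sqrt3h)+o(1)$. So for each small $\delta$ and all large
$j$, $\Phi$ cannot leave the interval with end points
$\arctan(\sqrt3h\pm\delta)$. Thus $\xi=\sqrt3h+o(1)$.

Finally, by \eqref{eq:gradK},
\[
\partial_2u_2(X,0)=\int2S\big(|(X,0)-z|\big)\,
\frac{(X-z_1)z_2}{(X-z_1)^2+z_2^2}\,d\nu_t(z)
=\frac{\sqrt3}2S(2h)+o(1),
\]
because the integrand is bounded, and continuous away from $z=(X,0)$. By
symmetry $x_\sigma(0,t)$ is vertical, so
$\frac d{dt}\log|x_\sigma(0,t)|=\partial_2u_2(X,0)$. Taking $j$ large proves
(c).
\end{proof}

\section{Conclusions}\label{sec:concl}

The BR-$\alpha$ dynamics does not need self-avoidance. Lipschitz regularity is
preserved for every curve and every integrable circulation. For immersed
sheets with regular $\mu$, the classes $C^{1,\beta}$, $\beta<1$, are preserved
on arcs, and $C^{1,1}$ is preserved on closed curves. Beyond that, for closed
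sheets with vorticity of a fixed sign, the order of contact at the crossings
decides exactly how much regularity survives.

The $\alpha$-filter leaves the rotation near concentrated vorticity unbounded,
but it bounds the strain by $Q/8\pi\alpha^2$. Small scales therefore form at
most at a single exponential rate. Over any given time interval, smooth
self-avoiding sheets with positive vorticity come arbitrarily close to this
rate.

Three questions are left open. The smooth sheet in Theorem~\ref{thm:opt}(c)
carries vorticity of both signs, and we do not know whether a single smooth
closed sheet with $\mu\equiv1$ can stretch exponentially for all times. We have
not determined the best constant $c$ in Theorem~\ref{thm:main}(a). For curves
on which $x_\sigma$ vanishes somewhere, we have no result beyond
Theorem~\ref{thm:flow}.

\begin{thebibliography}{99}

\bibitem{AC22} K.~Abe and K.~Choi, Stability of Lamb dipoles, Arch. Ration.
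Mech. Anal. \textbf{244} (2022), 877--917.

\bibitem{BLT08} C.~Bardos, J.~S.~Linshiz and E.~S.~Titi, Global regularity for
a Birkhoff-Rott-$\alpha$ approximation of the dynamics of vortex sheets of the
2D Euler equations, Physica D \textbf{237} (2008), 1905--1911; arXiv:0709.4626.

\bibitem{BLT10} C.~Bardos, J.~S.~Linshiz and E.~S.~Titi, Global regularity and
convergence of a Birkhoff-Rott-$\alpha$ approximation of the dynamics of vortex
sheets of the two-dimensional Euler equations, Comm. Pure Appl. Math.
\textbf{63} (2010), 697--746; arXiv:0902.3356.

\bibitem{BLL13} G.~R.~Burton, H.~J.~Nussenzveig Lopes and M.~C.~Lopes Filho,
Nonlinear stability for steady vortex pairs, Comm. Math. Phys. \textbf{324}
(2013), 445--463.

\bibitem{CO89} R.~E.~Caflisch and O.~F.~Orellana, Singular solutions and
ill-posedness for the evolution of vortex sheets, SIAM J. Math. Anal.
\textbf{20} (1989), 293--307.

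\bibitem{CZ26} X.~Chen and Z.~Zhang, Double exponential growth for the Euler
equation on the whole plane, arXiv:2611.11705.

\bibitem{CJ22} K.~Choi and I.-J.~Jeong, Infinite growth in vorticity gradient
of compactly supported planar vorticity near Lamb dipole, Nonlinear Anal. Real
World Appl. \textbf{65} (2022), 103470.

\bibitem{D91} J.-M.~Delort, Existence de nappes de tourbillon en dimension
deux, J. Amer. Math. Soc. \textbf{4} (1991), 553--586.

\bibitem{FHT01} C.~Foias, D.~D.~Holm and E.~S.~Titi, The Navier-Stokes-alpha
model of fluid turbulence, Physica D \textbf{152--153} (2001), 505--519.

\bibitem{G17} T.~Gotoda, Global solvability and convergence of the
Euler-Poincar\'e regularization of the two-dimensional Euler equations,
arXiv:1701.08592.

\bibitem{HMR98} D.~D.~Holm, J.~E.~Marsden and T.~S.~Ratiu, Euler-Poincar\'e
models of ideal fluids with nonlinear dispersion, Phys. Rev. Lett. \textbf{80}
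(1998), 4173--4176.

\bibitem{HNP06} D.~D.~Holm, M.~Nitsche and V.~Putkaradze, Euler-alpha and
vortex blob regularization of vortex filament and vortex sheet motion, J. Fluid
Mech. \textbf{555} (2006), 149--176.

\bibitem{JYZ25} I.-J.~Jeong, Y.~Yao and T.~Zhou, Superlinear gradient growth
for 2D Euler equation without boundary, arXiv:2507.15739.

\bibitem{M65} C.~Miranda, Sulle propriet\`a di regolarit\`a di certe
trasformazioni integrali, Atti Accad. Naz. Lincei Mem. (8) \textbf{7} (1965),
303--336.

\bibitem{OS01} M.~Oliver and S.~Shkoller, The vortex blob method as a
second-grade non-Newtonian fluid, Comm. Partial Differential Equations
\textbf{26} (2001), 295--314.

\bibitem{S70} E.~M.~Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\bibitem{SSBF81} C.~Sulem, P.-L.~Sulem, C.~Bardos and U.~Frisch, Finite time
analyticity for the two and three dimensional Kelvin-Helmholtz instability,
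Comm. Math. Phys. \textbf{80} (1981), 485--516.

\bibitem{W44} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel
Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
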